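\documentclass{amsart}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title[Miura's diameter bound and its sharp form]{A short proof of Miura's diameter bound and its sharp form in every codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Miura bounded the diameter of a compact surface with boundary in $\R^n$ in terms of Topping's constant for closed surfaces.
  We prove his theorem in half a page, by opening the fold of the doubled surface with a single formula.
  We also give an elementary proof without doubling, which counts critical points on hyperplane sections.
  The latter yields the sharp inequality, and thus extends the recent solutions of the conjectures of Topping and Miura from $\R^3$ to every codimension.
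\end{abstract}

\maketitle

\section{Introduction}

In what follows $M$ is a connected compact surface, possibly with boundary and possibly nonorientable, smoothly immersed in $\R^n$, $n\geq3$.
We write $d(M)$ for its extrinsic diameter, $\ell(\partial M)$ for the length of its boundary, $A$ for its second fundamental form, and $H=\frac12\operatorname{tr}A$ for its mean curvature vector.
Consider the constants
\[
  C_T(n):=\inf_{M\text{ closed}}\frac{1}{d(M)}\int_M|H|,
  \qquad
  C_{LD}(n):=\inf_{M\text{ minimal}}\frac{\ell(\partial M)}{d(M)}.
\]
A cylinder of radius $1$ and length $L$ with two fixed caps has $\int|H|=\pi L+O(1)$ and $d\geq L$, so $C_T(n)\leq\pi$.
Thin convex planar domains show that $C_{LD}(n)\leq2$.
Topping \cite{T98} conjectured that $C_T(3)=\pi$, and Miura \cite{M22} that $C_{LD}(n)=2$ for all $n$.
The two problems are linked by the following result.

\begin{theorem}[Miura {\cite[Theorem 1.1]{M22}}]\label{thm:main}
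  For every $n\geq3$ and every $M$ as above,
  \[
    d(M)\leq\frac{1}{C_T(n)}\left(2\int_M|H|+\frac{\pi}{2}\ell(\partial M)\right).
  \]
\end{theorem}

The first purpose of this paper is to prove Theorem \ref{thm:main} in half a page.
The second is to show that a different elementary argument, which does not pass through closed surfaces, proves the theorem with optimal constants.

\begin{theorem}\label{thm:sharp}
  For every $n\geq3$ and every $M$ as above,
  \[
    d(M)<\frac1\pi\int_M|H|+\frac12\ell(\partial M).
  \]
  In particular, $C_T(n)=\pi$ and $C_{LD}(n)=2$, and Theorem \ref{thm:main} holds without the factor $2$.
\end{theorem}

Let us place these statements in the literature.
The positivity of $C_T(n)$, which is implicit in Theorem \ref{thm:main}, was first derived by Topping \cite{T08} from the Michael-Simon inequality.
Menne-Scharrer \cite{MS} obtained diameter bounds with boundary for varifolds, without sharp constants.
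Miura proved Theorem \ref{thm:main} by joining two copies of $M$ along a thin tube with teardrop-shaped cross-section, a construction reused in \cite{FS}.

For $n=3$, Theorem \ref{thm:sharp} is a recent result of Topping \cite{T26} for embeddings and of Miura \cite{M26} for immersions.
Topping applies a Crofton formula to the mean-convex hull, relying on Spadaro's regularity theory \cite{S}.
Miura reduces immersions to embeddings by smoothing out self-intersections.
Both treat the boundary by doubling, and both arguments are specific to codimension one.
To our knowledge Theorem \ref{thm:sharp} is new for $n\geq4$.

Our first proof keeps Miura's idea of doubling $M$, but inserts nothing between the two copies.
We regard the double as a smooth map with a fold, and add one term that opens the fold into a parabola.
This dispenses with the sequence of teardrop curves, the gluing of the tube, the smoothing of $C^{1,1}$ curves and surfaces, and the diagonal argument of \cite{M22}.

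Our second proof uses only Sard's theorem, the area and coarea formulae, and linear algebra modulo $2$.
The plan of slicing by hyperplanes and averaging the curvature of the slices comes from \cite{T26}, and computing the curvature of a curve by counting critical points of heights is classical \cite{Mi}.
In place of a hull, we discard the critical points that are the lowest points of loops.
A closely related device, discarding the saddles of a height function that close a loop, appears in the work of Li-Li \cite{LL} on the Minkowski inequality in $\R^3$.
The new ingredient is Lemma \ref{lem:count}, an inequality on each individual slice.

Sections \ref{sec:fold} and \ref{sec:count} contain the two proofs and can be read independently.
Section \ref{sec:PD} records the consequence for the Plateau-Douglas problem.

\section{Bounding diameter by opening a fold}\label{sec:fold}

The model is the doubly covered ray $t\mapsto(t^2,0)$.
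It is the limit of the parabolas $t\mapsto(t^2,\varepsilon t)$, each of which is regular and has total curvature $\pi$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The closed case holds by the definition of $C_T(n)$, so let $\partial M\neq\emptyset$.

  \emph{Step 1: The closed surface.}
  Let $f$ be the immersion.
  Near $\partial M$ use Fermi coordinates $(s,r)$, where $s$ is arclength on $\partial M$ and $r\geq0$ is the distance to $\partial M$.
  The fields $e_1(s):=f_s(s,0)$ and $e_2(s):=f_r(s,0)$ are orthonormal.
  Choose a smooth unit field $e_3(s)$ orthogonal to both.
  (For $n=3$ take $e_1\times e_2$. For $n\geq4$, a bundle of rank $n-2\geq2$ over a circle has a nowhere vanishing section.)

  Let $\Sigma$ be the double of $M$, with smooth coordinates $(s,t)$ near the seam given by $t=\sqrt r$ on one copy and $t=-\sqrt r$ on the other.
  It is closed and connected, and $f$ defines a smooth map on $\Sigma$, equal to $f(s,t^2)$ near the seam.
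  Fix a smooth function $\chi$ with small support such that $\chi(t)=t$ near $0$, and for $\varepsilon>0$ set
  \[
    F:=f+\varepsilon\chi(t)e_3(s):\Sigma\to\R^n.
  \]

  \emph{Step 2: Its curvature.}
  Let $\delta$ be small, let $\varepsilon,|t|\leq\delta$, and put $w:=\sqrt{4t^2+\varepsilon^2}$.
  The vector $\tau:=(2te_2+\varepsilon e_3)/w$ is a unit vector orthogonal to $e_1$.
  With constants independent of $s,t,\varepsilon,\delta$, we have
  \begin{gather*}
    F_s=e_1+O(w^2),\qquad F_t/w=\tau+O(w^2),\\
    F_{ss}=O(1),\qquad F_{st}/w=O(1),\qquad F_{tt}/w^2=2e_2/w^2+O(1).
  \end{gather*}
  By the first line, $F$ is an immersion on $\{|t|\leq\delta\}$ and the frame $\partial_s,w^{-1}\partial_t$ is orthonormal up to $O(w^2)$.
  The entries of $A$ in this frame are the normal parts of the vectors in the second line.
  The component of $e_2$ orthogonal to $e_1$ and $\tau$ has length $\varepsilon/w$, so the normal part of $e_2$ has length $\varepsilon/w+O(w^2)$.
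  Hence $|H_F|=\varepsilon/w^3+O(1)$.
  The area element is $(1+O(w^2))\,w\,ds\,dt$, and therefore
  \[
    \int_{\{|t|\leq\delta\}}|H_F|
    \leq\ell(\partial M)\int_\R\frac{\varepsilon\,dt}{4t^2+\varepsilon^2}+O(\delta^2)
    =\frac\pi2\ell(\partial M)+O(\delta^2).
  \]
  Outside $\{|t|<\delta\}$ the map $f$ is an immersion, and $F\to f$ in $C^2(\Sigma)$ as $\varepsilon\to0$.
  Thus $F$ is an immersion of $\Sigma$ for small $\varepsilon$, its diameter tends to $d(M)$, and
  \[
    C_T(n)\,d(M)\leq\limsup_{\varepsilon\to0}\int_\Sigma|H_F|
    \leq2\int_M|H|+\frac\pi2\ell(\partial M)+O(\delta^2).
  \]
  Now let $\delta\to0$.
\end{proof}

\section{Bounding diameter by counting critical points}\label{sec:count}

Let $a,b$ be independent standard Gaussian vectors in $\R^n$, and let $\E$ denote expectation.
With $c:=\sqrt{2/\pi}$ we have $\E|a\cdot e|=c|e|$ for all $e\in\R^n$.
We estimate the mean of the width $W(a):=\max_{x,y\in M}a\cdot(x-y)$.

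\begin{proposition}[Mean width bound]\label{prop:width}
  We have
  \[
    \E\,W(a)\leq c\left(\frac1\pi\int_M|H|+\frac12\ell(\partial M)\right).
  \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
  Take $p,q\in M$ with $|p-q|=d(M)$.
  Then $W(a)\geq|a\cdot(p-q)|$.
  Since $M$ does not lie in a line, this is strict for some $a\perp p-q$, hence on an open set.
  So $\E\,W(a)>c\,d(M)$, and Proposition \ref{prop:width} applies.
\end{proof}

In proving the proposition we may assume that $M$ is embedded.
Indeed, if $f$ is the immersion and $j:M\to\R^m$ is any embedding, then $(f,\varepsilon j)$ embeds $M$ in $\R^{n+m}$, and as $\varepsilon\to0$ both sides of the inequality tend to their values for $f$.

We shall count maxima minus minima of a height function on a hyperplane section of $M$.
On a closed curve this count is zero, so some critical points have to be discarded.
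The rule for discarding will depend only on a normal vector of $M$, and not on the direction of the section.
This is why the average count involves only the trace of $A$.

Let $\xi$ be a normal vector of $M$ at an interior point $x$.
Call $(x,\xi)$ \emph{looped} if there is a smooth map $\alpha:\R/\Z\to M\setminus\partial M$ with $\alpha(0)=x$ such that $\xi\cdot\alpha$ attains its minimum only at $0$, and
\[
  \xi\cdot\alpha''(0)=\xi\cdot A(\alpha'(0),\alpha'(0))>0.
\]
Otherwise call $(x,\xi)$ \emph{free}.
These notions are unchanged by positive scaling of $\xi$.
The looped pairs form an open subset of the normal bundle, since a $C^2$-small deformation of $\alpha$ that moves $\alpha(0)$ to the new base point serves for any nearby pair.

Let $t$ be a regular value of $x\mapsto a\cdot x$ on both $M$ and $\partial M$.
The slice
\[
  \gamma:=M\cap\{a\cdot x=t\}
\]
is a compact one-manifold with $\partial\gamma=\gamma\cap\partial M$.
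Denote its unit tangent by $T$ and its curvature vector by $\kappa$.
We call $b\cdot x$ the \emph{height} of $x\in\gamma$.
We say that $b$ is \emph{generic} if the critical points of the height on $\gamma$ are nondegenerate, are not endpoints, and have distinct heights.
Almost every $b$ has the first two properties, by Sard's theorem.
Near such a $b$ the critical values are smooth functions of $b$ whose gradients are the critical points themselves, so two of them agree only on a null set.
Thus almost every $b$ is generic.

At a critical point $p$ both $a$ and $b$ are orthogonal to $T$, so $\xi_p:=b-\lambda_pa$ is normal to $M$ for exactly one $\lambda_p\in\R$.
Since $a\cdot\kappa=0$,
\begin{equation}\label{eq:curvature}
  b\cdot\kappa=\xi_p\cdot\kappa=\xi_p\cdot A(T,T)\quad\text{at }p.
\end{equation}
We call $p$ looped or free according as $(p,\xi_p)$ is.
Let $m_+$ and $m_-$ be the numbers of free critical points that are local maxima and local minima of the height, respectively.
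Let $m_\partial$ be the number of endpoints that are local maxima.

\begin{lemma}[Counting on one slice]\label{lem:count}
  If $\gamma\neq\emptyset$ and $b$ is generic, then
  \[
    m_+-m_-+m_\partial\geq1.
  \]
\end{lemma}

\begin{proof}
  Let $Y\neq\emptyset$ be the set of all local maxima on $\gamma$, endpoints included.
  Let $S$ be the set of critical points that are looped maxima or free minima.
  The assertion is that $|S|\leq|Y|-1$.
  In the vector space over $\Z/2\Z$ with basis $Y$, the sums with an even number of terms form a subspace of dimension $|Y|-1$.
  It thus suffices to find linearly independent even sums $z_p$, $p\in S$.

  For $p\in S$ put $h_p(x):=\xi_p\cdot(x-p)$, which equals $b\cdot(x-p)$ on $\gamma$.
  If $q\in S$ is higher than $p$, then
  \begin{equation}\label{eq:side}
    h_p(x)-h_q(x)=b\cdot(q-p)+(\lambda_q-\lambda_p)(a\cdot x-t)>0
  \end{equation}
  throughout at least one of the two closed half-spaces bounded by $\{a\cdot x=t\}$.
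  We now define $z_p$, together with a set $U_p\subset M$ containing exactly one of its terms.

  \emph{If $p$ is a free minimum}, walk uphill along $\gamma$ from $p$ in both directions, arriving at $y,y'\in Y$.
  Set $z_p:=y+y'$, and let $U_p$ be the component of $M\cap\{h_p>0\}$ containing $y$.
  Then $y'\notin U_p$.
  Otherwise a short arc of $\gamma$ around $p$ could be closed up smoothly within $U_p\setminus\partial M$, and $p$ would be looped.

  \emph{If $p$ is a looped maximum}, take a loop $\alpha$ as in the definition.
  It crosses $\gamma$ transversally at $p$, because $\xi_p\cdot A$ is positive on $\alpha'(0)$ and, by \eqref{eq:curvature}, negative on $T$.
  After a small perturbation away from $p$, which keeps $h_p>0$ there, $\alpha$ is everywhere transversal to $\gamma$.
  The arcs of $\alpha$ in either one of the two half-spaces then pair off the crossings, so their number is even.
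  From each crossing walk uphill along $\gamma$ to a point of $Y$, and let $z_p$ be the sum of the points reached.
  One term is $p$ and all others are higher.
  Set $U_p:=\{p\}$.

  We claim that if $q\in S$ is higher than $p\in S$, then $U_p$ contains an even number of terms of $z_q$.
  If $p$ is a maximum it contains none, as all these terms are higher than $p$.
  If $p$ is a minimum, it is enough to pair off the terms of $z_q$ by paths in $M\cap\{h_p>0\}$.
  When $q$ is a minimum, use the arc of $\gamma$ through $q$.
  When $q$ is a maximum, $h_q\geq0$ on its loop, so $h_p>0$ on the arcs of this loop in a half-space where \eqref{eq:side} holds.
  Use these arcs, prolonged at both ends by the uphill walks.
  This proves the claim.

  Consequently, in any nonempty sum of distinct $z_q$'s, with $p$ the lowest index, an odd number of terms lie in $U_p$.
  Such a sum is not zero.
\end{proof}

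\begin{proof}[Proof of Proposition \ref{prop:width}]
  We average Lemma \ref{lem:count} over $b$, $t$ and $a$ in turn.
  Superscripts $\top$ and $\perp$ denote the parts tangent and normal to $M$ at the point $x$ under consideration.
  For a normal vector $\xi$ at $x$, set $\Phi(\xi):=-\xi$ if $(x,\xi)$ is free and $\Phi(\xi):=0$ otherwise.
  This is a Borel function on the normal bundle, positively homogeneous of degree one in $\xi$.

  \emph{Step 1: Averaging over $b$.}
  Consider the map $(x,\beta)\mapsto\beta$ on the normal bundle $\{(x,\beta):x\in\gamma,\ \beta\cdot T=0\}$ of $\gamma$.
  Its Jacobian is $|\beta\cdot\kappa|$.
  The preimages of $b$ are the critical points of the height, and the maxima are those with $b\cdot\kappa<0$.
  The Gaussian density of $\R^n$ restricts on a linear hyperplane to $(2\pi)^{-1/2}=c/2$ times the Gaussian density of that hyperplane.
  Hence the area formula and \eqref{eq:curvature} give
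  \[
    \E_b(m_+-m_-)=\frac c2\int_\gamma\E_\beta\big[\Phi(\xi)\cdot A(T,T)\big],
  \]
  where $\beta$ is a standard Gaussian vector orthogonal to $T$, and $\xi$ is the normal vector of $M$ of the form $\beta-\lambda a$.
  Writing $\beta=b^\perp+\sigma a^\top/|a^\top|$ with an independent standard Gaussian number $\sigma$, we have $\xi=b^\perp-\sigma a^\perp/|a^\top|$.
  Moreover, each endpoint is a local maximum with probability $\frac12$, so $\E_b\,m_\partial=\frac12\#\partial\gamma$.

  \emph{Step 2: Integrating over $t$.}
  Since $M$ is connected, the slice is nonempty for $t$ in an interval of length $W(a)$, and almost every $t$ is regular.
  Lemma \ref{lem:count}, Step 1, and the coarea formula on $M$ and on $\partial M$ yield
  \begin{equation}\label{eq:width}
    W(a)\leq\frac c2\int_M\E_{b,\sigma}\big[\Phi(\zeta)\cdot A(T,T)\big]+\frac12\int_{\partial M}|a\cdot e_1|.
  \end{equation}
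  Here $e_1$ is the unit tangent of $\partial M$, the vector $T$ is a unit tangent of $M$ orthogonal to $a^\top$, and
  \[
    \zeta:=|a^\top|\,\xi=|a^\top|\,b^\perp-\sigma a^\perp.
  \]
  The first integrand is read as zero where $a^\top=0$.
  The bound $|\Phi(\zeta)\cdot A(T,T)|\leq|\zeta|\max|A|$ justifies the use of the coarea formula here and of Fubini's theorem below.

  \emph{Step 3: Averaging over $a$.}
  Fix $x$.
  The pair $(a^\top,\sigma)$ is a standard Gaussian vector in dimension three, so its length $R$ has mean $2c$.
  Given this pair, $\zeta$ is distributed as $Rg$, where $g$ is a standard Gaussian vector in the normal space of $M$.
  The line spanned by $T$ is uniformly distributed in the tangent plane and independent of $R$, and the mean of $A(T,T)$ is $H$.
  Therefore
  \[
    \E\big[\Phi(\zeta)\cdot A(T,T)\big]
    =2c\,\E\big[\Phi(g)\cdot H\big]
    \leq2c\,\E\max\{-g\cdot H,0\}
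    =c^2|H|=\frac2\pi|H|.
  \]
  Since $\E|a\cdot e_1|=c$, taking the expectation of \eqref{eq:width} finishes the proof.
\end{proof}

\section{A sharp criterion in the Plateau-Douglas problem}\label{sec:PD}

Let $\Gamma\subset\R^n$ be a finite union of disjoint smooth Jordan curves.
For $n=3$, Miura \cite{M22} showed that $\Gamma$ bounds no connected minimal surface when $d(\Gamma)>8\ell(\Gamma)$, and the optimal constant was found in \cite{T26,M26}.
The same optimal criterion holds in all dimensions.

\begin{corollary}
  If $n\geq3$ and $d(\Gamma)\geq\frac12\ell(\Gamma)$, then $\Gamma$ is not the boundary of a connected compact immersed minimal surface in $\R^n$.
\end{corollary}

\begin{proof}
  Such a surface $M$ would satisfy $d(\Gamma)\leq d(M)<\frac12\ell(\Gamma)$ by Theorem \ref{thm:sharp}.
\end{proof}

The boundaries of thin convex planar domains show that $\frac12$ cannot be lowered.

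\end{document}
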